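\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\title[Smooth foliations on simply connected varieties]{Failure of non-vanishing for smooth foliations on simply connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension at least four we construct a smooth foliation on a simply connected projective manifold whose canonical class is nef but not numerically effective. The same method gives smooth foliations of general type, of any rank at least two, on simply connected projective manifolds, almost all of whose leaves are dense copies of the ball.
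\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns minimal models of smooth foliations. Cascini and Spicer \cite{CS26} constructed them for smooth co-rank one foliations of general type, with a view to classification. We show that in higher co-rank a smooth foliation which is already minimal may have no pluricanonical forms at all, even when the ambient variety is simply connected.

\begin{theorem}[= Corollary \ref{c_main}]\label{i_main}
For every $d\geq 4$ there exist a simply connected smooth projective variety $X$ of dimension $d$ and a smooth rank one foliation $\cF$ on $X$ such that $K_{\cF}$ is nef, but is not numerically equivalent to an effective $\R$-divisor.
\end{theorem}

On a surface, Brunella's classification \cite{Bru97} shows that a smooth foliation either is a ruling or forces the fundamental group to be infinite. Moreover, by work of McQuillan and Brunella \cite{McQ08,Bru03}, non-vanishing fails for canonical foliated surfaces only in the case of Hilbert modular foliations. These may live on simply connected surfaces, but then they are singular. The smooth ones, like their analogues on compact quotients of the polydisk, are governed by a representation of the fundamental group. Theorem \ref{i_main} shows that from dimension four onwards the fundamental group does not detect the failure of non-vanishing for smooth foliations. For other pathologies of minimal models of rank one foliations, see \cite{CMS26}.

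Theorem \ref{i_main} comes from the rank one case of the following construction.

\begin{theorem}[= Theorem \ref{t_main}]\label{i_construction}
Let $r\geq1$ and $n\geq 2r+1$. There exist a simply connected uniruled smooth projective variety $X$ and a smooth foliation $\cF$ on $X$, of rank $r$ and co-rank $\frac12(r+1)(2n-3r)$, such that:
\begin{enumerate}
\item the leaf through almost every point is dense in the Euclidean topology and biholomorphic to the ball $\mathbb B^r$;
\item away from a smooth invariant divisor, $\cF$ is transversely homogeneous, modelled on the Grassmannian of isotropic $(r+1)$-planes in $\C^{n+2}$;
\item if $r\geq2$, then $K_{\cF}$ is big and semi-ample; and
\item if $r=1$, then $K_{\cF}$ is nef of numerical dimension $\dim X-1$, the class $c_1(K_{\cF})$ contains exactly one closed positive current, and $K_{\cF}$ is not numerically equivalent to an effective $\R$-divisor.
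\end{enumerate}
\end{theorem}

For $r=1$ and $n=3$ the Grassmannian in (2) is $\mathbb P^3$. Thus the first example is a foliation on a fourfold which is transversely projective away from a divisor.

Non-algebraic smooth foliations on simply connected varieties were known before: the characteristic foliation on a smooth ample divisor in an irreducible symplectic manifold of dimension at least four is one, by Hwang and Viehweg \cite{HV10}. Those foliations have rank one and ample canonical class. Touzet has conjectured that every smooth foliation on a rationally connected variety is algebraically integrable, and Druel \cite{Dru17} proved this for weak Fano manifolds. We do not settle this conjecture, and Remark \ref{r_touzet} explains where our method stops. We also do not know whether Theorem \ref{i_main} holds for $d=3$.

\subsection*{Sketch of proof}
The symmetric domain $D$ of the group $\mathrm O(n,2)$ is an open subset of a quadric. Pairs consisting of a point of $D$ and an $r$-dimensional linear subspace of the quadric through it form a manifold $\cZ$, and fixing the linear subspace defines a smooth foliation on $\cZ$. For $r=1$ this is the foliation by null geodesics (cf.\ \cite{LeB83}) on Mok's characteristic bundle \cite{Mok87}. The analogous foliation over a ball quotient is used in \cite{KM17}.

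To obtain a simply connected quotient of $\cZ$, we must divide by a lattice generated by elements with fixed points. Normally this makes the foliation singular, as happens on Hilbert modular surfaces. Our main observation is that orthogonal reflections are harmless. The $(-1)$-eigenvector of a reflection is not isotropic, so a reflection which preserves a leaf fixes it pointwise. The resulting quotient singularities are constant along the leaves, and the foliation stays smooth when we resolve them.

It therefore suffices to find a cocompact lattice which is generated by reflections and has no other torsion. We obtain one from a congruence condition and Margulis' normal subgroup theorem. Reflections normalising congruence subgroups of orthogonal groups were used by Millson \cite{Mil76}, and quotients of Shimura surfaces by an involution with finite fundamental group appear in \cite{DR}. Finally, the uniqueness of the positive current is proved by the ergodic argument behind Mok's metric rigidity theorem \cite{Mok87}, which we give in full in our setting.

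\section{Preliminaries}

We work over $\C$.

\subsection{Foliations}
A {\bf smooth foliation} $\cF$ of rank $r$ on a complex manifold $X$ is a rank $r$ subbundle $T_{\cF}\subset T_X$ closed under the Lie bracket. Its {\bf co-rank} is $\dim X-r$, and its {\bf canonical bundle} is $K_{\cF}=\det T_{\cF}^*$. A subset of $X$ is {\bf invariant} if it is a union of leaves.

Let $Y$ be a homogeneous space under a complex Lie group $H$. We say that $\cF$ is {\bf transversely homogeneous}, modelled on $Y$, if it is defined by local submersions to $Y$ which locally differ by elements of $H$.

A {\bf reflection} of a non-degenerate quadratic space is an isometry which is $-1$ on a non-isotropic vector $v$ and the identity on $v^\perp$. We denote it by $s_v$.

\subsection{Discrete groups}
We use the following classical results.

\begin{theorem}\label{t_lattices}
Let $G^0$ be a connected real Lie group with finite centre, whose Lie algebra is simple of real rank at least two. Let $\Lambda\subset G^0$ be a lattice. Then
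\begin{enumerate}
\item {\rm (Margulis, \cite[Chapter IV]{Mar91})} every normal subgroup of $\Lambda$ is finite or of finite index; and
\item {\rm (Moore, \cite{Moo66})} every closed non-compact subgroup of $G^0$ acts ergodically on $\Lambda\backslash G^0$. In particular, almost all of its orbits are dense.
\end{enumerate}
\end{theorem}

\begin{theorem}[Armstrong, \cite{Arm68}]\label{t_armstrong}
Let $\Gamma$ be a group acting properly discontinuously on a connected and simply connected manifold $M$. If $\Gamma$ is generated by elements which have a fixed point, then $\Gamma\backslash M$ is simply connected.
\end{theorem}

We refer to \cite{Mor15} for the Borel density theorem and for the compactness criterion for arithmetic groups.

\subsection{Notation}\label{s_notation}
Fix $r\geq1$ and $n\geq2r+1$. Let $b$ be the symmetric bilinear form on $V_\R=\R^{n+2}$ given by
\[
b(x,x)=x_1^2+\dots+x_n^2-\sqrt2\,(x_{n+1}^2+x_{n+2}^2).
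\]
We extend $b$ bilinearly to $V=V_\R\otimes\C$ and set $h(x,y)=b(x,\bar y)$. This is a Hermitian form of signature $(n,2)$. The word isotropic and the symbol $\perp$ always refer to $b$.

Suppose that $L=\C e\subset V$ is an isotropic line on which $h$ is negative. The real and imaginary parts of $e$ span an oriented negative definite plane in $V_\R$, and every such oriented plane comes from a unique $L$. The space of negative definite planes is contractible. Hence these lines form a complex manifold with two contractible components, which are exchanged by $L\mapsto\bar L$. We fix one component $D$.

Let $G\subset\mathrm O(V_\R)$ be the stabiliser of $D$. Its identity component $G^0$ consists of its elements of determinant one. The group $G$ acts properly on $D$. Since $n\geq3$, Theorem \ref{t_lattices} applies to $G^0$.

\section{Quotients by reflections}

\subsection{Quotients of smooth foliations}

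\begin{proposition}\label{p_quotient}
Let $Z$ be a smooth projective variety, let $\cG$ be a smooth foliation on $Z$, and let $A$ be a finite group of automorphisms of $(Z,\cG)$. Let $B\subset Z$ be the set of points with non-trivial stabiliser. Suppose that the stabiliser of every $z\in B$ has order two and acts trivially on the fibre of $T_{\cG}$ at $z$.

Then $B$ is smooth. Moreover, if $\pi\colon\widehat Z\to Z$ is the blow-up along $B$ and $\rho\colon\widehat Z\to X:=\widehat Z/A$ is the quotient, then
\begin{enumerate}
\item $X$ is a smooth projective variety;
\item the induced foliation $\cF$ on $X$ is smooth;
\item $E:=\rho(\pi^{-1}(B))$ is a smooth invariant divisor; and
\item $\rho^*K_{\cF}\simeq\pi^*K_{\cG}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $X$ is projective, and the other claims are local. They are clear away from $B$. Let $z\in B$ and let $\sigma$ generate its stabiliser. Let $k$ and $q$ be the rank and co-rank of $\cG$.

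The involution $\sigma$ acts on the ring of germs of first integrals of $\cG$ at $z$, which is a convergent power series ring in $q$ variables. By averaging, we may choose coordinates $y_1,\dots,y_q$ of this ring such that
\[
\sigma^*y_i=-y_i\quad(i\leq c),\qquad \sigma^*y_i=y_i\quad(i>c).
\]
Choose functions $x_1,\dots,x_k$ vanishing at $z$ whose differentials give a basis of $T_{\cG}^*$ at $z$. Since $\sigma$ acts trivially on this space, we may replace $x_j$ by $\frac12(x_j+\sigma^*x_j)$ and assume that $x_j$ is $\sigma$-invariant. Then $(x,y)$ is a coordinate system at $z$, and $c\geq1$ because $\sigma\neq1$. The stabiliser of a point near $z$ is contained in $\langle\sigma\rangle$. Hence $B=\{y_1=\dots=y_c=0\}$ near $z$.

Up to permuting $y_1,\dots,y_c$, a chart of the blow-up has coordinates
\[
x_1,\dots,x_k,\quad y_1,\ \frac{y_2}{y_1},\dots,\frac{y_c}{y_1},\ y_{c+1},\dots,y_q.
\]
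Here $\sigma$ changes the sign of $y_1$ and fixes all the other coordinates. Replacing $y_1$ by $y_1^2$ therefore gives coordinates on $X$. In these coordinates $T_{\cF}$ is spanned by $\partial_{x_1},\dots,\partial_{x_k}$, and $E$ is the zero locus of the coordinate $y_1^2$. This proves (1), (2) and (3).

Finally, $dx_1\wedge\dots\wedge dx_k$ generates both $K_{\cG}$ and $K_{\cF}$. Thus the natural identification of $\rho^*K_{\cF}$ with $\pi^*K_{\cG}$ away from $\pi^{-1}(B)$ extends to an isomorphism, which proves (4).
\end{proof}

\subsection{A lattice generated by reflections}

\begin{proposition}\label{p_lattice}
There exists a cocompact lattice $\Gamma\subset G$ such that
\begin{enumerate}
\item every non-trivial finite subgroup of $\Gamma$ is generated by a single reflection $s_v$, where $v\in V_\R$ and $b(v,v)>0$;
\item $\Gamma$ is generated by reflections; and
\item $\Gamma$ has a torsion free normal subgroup $\Lambda\subset G^0$ of finite index.
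\end{enumerate}
\end{proposition}

\begin{proof}
The Galois conjugate of $b$ is positive definite. Hence the group $\mathrm O(b,\mathbb Z[\sqrt2])$ is a cocompact lattice in $\mathrm O(V_\R)$. The reflection $s=\operatorname{diag}(-1,1,\dots,1)$ fixes a negative definite plane pointwise, so $s\in G$. Set
\[
\Gamma':=\{\gamma\in G\cap\mathrm O(b,\mathbb Z[\sqrt2])\mid \gamma\equiv1\text{ or }\gamma\equiv s\pmod 3\},
\]
and let $\Gamma'_0\subset\Gamma'$ be the index two subgroup defined by $\gamma\equiv1\pmod 3$. Both are cocompact lattices in $G$. The group $\Gamma'_0$ embeds in the level three congruence subgroup of $\mathrm{GL}_{2n+4}(\mathbb Z)$, so it is torsion free by Minkowski's lemma.

It follows that a non-trivial finite subgroup of $\Gamma'$ is generated by an involution $\gamma\equiv s\pmod 3$. The prime $3$ is inert in $\mathbb Z[\sqrt2]$, and $\frac12(1-\gamma)$ is an idempotent matrix over the local ring of $\mathbb Z[\sqrt2]$ at $3$. Its rank therefore equals the rank of its reduction modulo $3$, which is one. Thus $\gamma=s_v$ for some non-isotropic $v\in V_\R$. If $b(v,v)<0$, then $\gamma$ reverses the orientation of a negative definite plane containing $v$, so it does not preserve $D$. Hence $b(v,v)>0$, and every subgroup of $\Gamma'$ satisfies (1).

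Let $\Gamma$ be the subgroup generated by all the reflections in $\Gamma'$. It is normal in $\Gamma'$ and contains $s$. If $\Gamma$ were finite, then $\Gamma=\langle s\rangle$ by (1), and $\Gamma'$ would preserve the $(-1)$-eigenline of $s$. This contradicts the Borel density theorem. Thus $\Gamma\cap G^0$ is an infinite normal subgroup of the lattice $\Gamma'\cap G^0$. By Theorem \ref{t_lattices}(1), $\Gamma$ has finite index in $\Gamma'$, and so it is a cocompact lattice. For (3) we take $\Lambda:=\Gamma\cap\Gamma'_0\cap G^0$.
\end{proof}

\section{The foliation by isotropic subspaces}

\subsection{Construction}\label{s_construction}
Let $Y$ be the Grassmannian of isotropic subspaces $P\subset V$ of dimension $r+1$. Since $n+2\geq2r+3$, it is a connected projective homogeneous variety, and
\begin{equation}\label{e_dim}
\dim Y=\tfrac12(r+1)(2n-3r).
\end{equation}
Set
\[
\cZ:=\{(L,P)\in D\times Y\mid L\subset P\},
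\]
with projections $p\colon\cZ\to D$ and $\delta\colon\cZ\to Y$, and tautological bundles $\cL\subset\cP$. The manifold $\cZ$ is open in a $\mathbb P^r$-bundle over $Y$. Thus $\delta$ is a submersion, and it defines a smooth $G$-invariant foliation $\widetilde{\cG}$ of rank $r$, with
\begin{equation}\label{e_canonical}
T_{\widetilde{\cG}}=\Hom(\cL,\cP/\cL),\qquad
K_{\widetilde{\cG}}=\cL^{\otimes(r+1)}\otimes(\det\cP)^{-1}.
\end{equation}

Choose an orthogonal basis $u_1,\dots,u_{n+2}$ of $V_\R$ with $b(u_i,u_i)=1$ for $i\leq n$ and $b(u_i,u_i)=-1$ for $i>n$. Set
\[
e_0=\frac{u_{n+1}+\sqrt{-1}\,u_{n+2}}{\sqrt2},\qquad
e_j=\frac{u_{2j-1}+\sqrt{-1}\,u_{2j}}{\sqrt2}\quad(1\leq j\leq r).
\]
After possibly changing the sign of $u_{n+2}$, we have $\C e_0\in D$. We write $P_0=\langle e_0,\dots,e_r\rangle$ and $o=(\C e_0,P_0)\in\cZ$.

Suppose that $W\subset V$ is an isotropic subspace on which $h$ is non-degenerate. Then $V=W\oplus\overline W\oplus(W\oplus\overline W)^\perp$. We regard $\mathrm{SU}(W,h)$ as a closed subgroup of $G^0$, acting by the conjugate action on $\overline W$ and trivially on the last summand.

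\begin{lemma}\label{l_geometry}
The manifold $\cZ$ is connected and simply connected, and $G^0$ acts transitively on it. Each non-empty fibre of $\delta$ is biholomorphic to $\mathbb B^r$. The leaf through $o$ is the orbit of $o$ under $\mathrm{SU}(P_0,h)\simeq\mathrm{SU}(r,1)$.
\end{lemma}

\begin{proof}
The map $p$ is a fibre bundle over the contractible space $D$. Its fibre over $L$ is the Grassmannian of isotropic $r$-planes in the $n$-dimensional space $L^\perp/L$. As $n\geq2r+1$, this is a connected rational homogeneous variety of positive dimension. The first claim follows.

Let $(L,P)\in\cZ$. Then $P=L\oplus(P\cap\bar L^\perp)$, and this sum is orthogonal for $h$. The second summand lies in $(L\oplus\bar L)^\perp$, where $h$ is positive definite. Thus $h|_P$ has signature $(r,1)$. The negative lines in $P$ form a ball $\mathbb B^r$, on which $\mathrm{SU}(P,h)$ acts transitively. This ball is connected and contains $L$, so it lies in $D$ and equals $\delta^{-1}(P)$.

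Choose an $h$-orthogonal basis $e'_0,\dots,e'_r$ of $P$ with $e'_0\in L$ and $h(e'_a,e'_a)=\pm1$. Since $P$ is isotropic, the real and imaginary parts of the $e'_a$ have the same Gram matrix as those of the $e_a$. Hence there exists $g\in\mathrm O(V_\R)$ with $ge_a=e'_a$ for all $a$. It sends a point of $D$ to a point of $D$, so $g\in G$. The reflection $s_{u_n}$ fixes every $e_a$, because $n>2r$. Replacing $g$ by $gs_{u_n}$ if necessary, we get $g\in G^0$.
\end{proof}

\begin{lemma}\label{l_reflection}
Let $v\in V_\R$ satisfy $b(v,v)>0$. Then the fixed locus of $s_v$ in $\cZ$ is
\[
\{(L,P)\in\cZ\mid P\subset v^\perp\}.
\]
It is non-empty and has codimension $r+1$, and $s_v$ acts trivially on the fibre of $T_{\widetilde{\cG}}$ at each of its points.
\end{lemma}

\begin{proof}
If $s_v$ preserves $P$, then $P=(P\cap v^\perp)\oplus(P\cap\C v)$. Since $P$ is isotropic and $v$ is not, the second summand is zero. Hence $P\subset v^\perp$. Conversely, if $P\subset v^\perp$, then $s_v$ is the identity on $P$. It therefore fixes $(L,P)$ and acts trivially on $\Hom(L,P/L)$.

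The space $v^\perp\cap V_\R$ has signature $(n-1,2)$, and $n-1\geq2r$. We may therefore carry out the construction of the point $o$ inside $v^\perp$, which shows that the fixed locus is non-empty. Its codimension is computed by replacing $n$ by $n-1$ in \eqref{e_dim}.
\end{proof}

\subsection{Curvature of the canonical bundle}
The form $h$ is non-degenerate on $\cL$ and on $\cP$. Taking absolute values, it induces $G$-invariant Hermitian metrics on $\cL$ and $\det\cP$, and hence on $K_{\widetilde{\cG}}$ by \eqref{e_canonical}. Let $\lambda$ and $\theta$ be the Chern forms of $\cL$ and $K_{\widetilde{\cG}}$ respectively.

Let $\mathbb D$ be the unit disc, and define a holomorphic map $\iota\colon\mathbb D\to\cZ$ by
\[
\iota(t)=\bigl(\C(e_0+t\bar e_1),\ \langle e_0+t\bar e_1,\ e_1+t\bar e_0\rangle+\langle e_2,\dots,e_r\rangle\bigr).
\]

\begin{proposition}\label{p_curvature}
The form $\theta+\lambda$ is positive. Moreover,
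\begin{enumerate}
\item if $r\geq2$, then $\theta$ is positive; and
\item if $r=1$, then $\theta$ is semi-positive of constant rank $\dim\cZ-1$, and $\iota^*\theta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l_geometry}, it suffices to compute the two forms at $o$. Set $\epsilon_0=-1$ and $\epsilon_j=1$ for $1\leq j\leq r$, so that $b(e_a,\bar e_a)=\epsilon_a$. An isotropic subspace near $P_0$ has a unique basis of the form
\[
f_a=e_a+\sum_{\alpha=2r+1}^n w_{a\alpha}u_\alpha+\sum_{c=0}^r\epsilon_c m_{ac}\bar e_c,\qquad 0\leq a\leq r,
\]
where $m_{ac}+m_{ca}+\sum_\alpha w_{a\alpha}w_{c\alpha}=0$. Thus $m=t-\frac12ww^T$ for a skew-symmetric matrix $t$. A line in this subspace near $\C e_0$ is spanned by $f=f_0+\sum_{j=1}^r z_jf_j$. The functions $z_j$, $w_{a\alpha}$ and $t_{ac}$, for $a<c$, are coordinates on $\cZ$ centred at $o$.

Write $|w_a|^2=\sum_\alpha|w_{a\alpha}|^2$, and let the indices $i,j$ run from $1$ to $r$. Up to terms of order at least three, we have
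\[
h(f_a,f_{a'})=\epsilon_a\delta_{aa'}+\sum_\alpha w_{a\alpha}\bar w_{a'\alpha}+\sum_c\epsilon_ct_{ac}\bar t_{a'c}.
\]
To the same order, it follows that
\begin{align*}
-\log|h(f,f)|&=|z|^2+|w_0|^2+\sum_j|t_{0j}|^2,\\
\log|\det h(f_a,f_{a'})|&=-|w_0|^2+\sum_j|w_j|^2-2\sum_j|t_{0j}|^2+2\sum_{i<j}|t_{ij}|^2.
\end{align*}
The first function is a local potential for $\lambda$. By \eqref{e_canonical}, a local potential for $\theta$ is
\[
\varphi=-(r+1)\log|h(f,f)|+\log|\det h(f_a,f_{a'})|,
\]
and its quadratic part is
\[
(r+1)|z|^2+r|w_0|^2+(r-1)\sum_j|t_{0j}|^2+\sum_j|w_j|^2+2\sum_{i<j}|t_{ij}|^2.
\]
This proves all the claims on positivity and rank.

Finally, let $r=1$. Along $\iota$ we have $f=f_0=e_0+t\bar e_1$ and $f_1=e_1+t\bar e_0$. Then
\[
h(f_1,f_1)=-h(f_0,f_0)=1-|t|^2,\qquad h(f_0,f_1)=0.
\]
Thus $\varphi\circ\iota=0$, and so $\iota^*\theta=0$.
\end{proof}

Let $\Lambda\subset G^0$ be a torsion free cocompact lattice. Since $p$ is proper, $Z:=\Lambda\backslash\cZ$ is a compact complex manifold. It is projective by Proposition \ref{p_curvature} and Kodaira's embedding theorem. We denote by $\cG$ the induced smooth foliation on $Z$, and again by $\theta$ the induced Chern form of $K_{\cG}$.

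\subsection{Positive currents}
The following argument is modelled on \cite{Mok87}.

\begin{proposition}\label{p_rigid}
If $r=1$, then every $\theta$-plurisubharmonic function on $Z$ is constant.
\end{proposition}

\begin{proof}
Let $\psi$ be $\theta$-plurisubharmonic. Since $\theta\geq0$, the function $\max\{\psi,-C\}$ is also $\theta$-plurisubharmonic for every constant $C$. We may therefore assume that $\psi$ is bounded. We regard $\psi$ as a $\Lambda$-invariant function on $\cZ$, and define a bounded measurable function on $\Lambda\backslash G^0$ by $\Psi(g)=\psi(g\cdot o)$.

The plane $W=\langle e_0,\bar e_1\rangle$ is isotropic, and $h|_W$ has signature $(1,1)$. Let $S=\mathrm{SU}(W,h)\subset G^0$. An element $s\in S$ acts by
\[
se_0=\alpha e_0+\beta\bar e_1,\qquad se_1=\alpha e_1+\beta\bar e_0,\qquad |\alpha|^2-|\beta|^2=1.
\]
Hence $s\cdot o=\iota(\beta/\alpha)$. The circle subgroup $\{\beta=0\}$ acts on $\iota(\mathbb D)$ by rotations about $\iota(0)=o$. Choose a probability measure $\mu$ on $S$ which has full support and is invariant under left multiplication by this circle.

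By Proposition \ref{p_curvature} and the $G$-invariance of $\theta$, the function $t\mapsto\psi(g\cdot\iota(t))$ is subharmonic on $\mathbb D$ for every $g\in G^0$. The sub-mean value inequality gives
\[
\Psi(g)\leq\int_S\Psi(gs)\,d\mu(s).
\]
The two sides have the same integral over $\Lambda\backslash G^0$, so they agree almost everywhere. Let $R_s$ denote right translation by $s$, which is a unitary operator on $L^2(\Lambda\backslash G^0)$. We obtain
\[
\int_S\|R_s\Psi-\Psi\|^2\,d\mu(s)=2\|\Psi\|^2-2\int_S\langle R_s\Psi,\Psi\rangle\,d\mu(s)=0.
\]
The map $s\mapsto R_s\Psi$ is continuous and $\mu$ has full support, so $R_s\Psi=\Psi$ for all $s\in S$. Since $S$ is closed and non-compact, Theorem \ref{t_lattices}(2) implies that $\Psi$ is constant almost everywhere. The same then holds for $\psi$. Being $\theta$-plurisubharmonic, $\psi$ is constant.
\end{proof}

\section{The simply connected models}

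\begin{theorem}\label{t_main}
Let $r\geq1$ and $n\geq 2r+1$. There exist a simply connected uniruled smooth projective variety $X$ and a smooth foliation $\cF$ on $X$, of rank $r$ and co-rank $\frac12(r+1)(2n-3r)$, such that:
\begin{enumerate}
\item the leaf through almost every point is dense in the Euclidean topology and biholomorphic to $\mathbb B^r$;
\item away from a smooth invariant divisor, $\cF$ is transversely homogeneous, modelled on $Y$;
\item if $r\geq2$, then $K_{\cF}$ is big and semi-ample; and
\item if $r=1$, then $K_{\cF}$ is nef of numerical dimension $\dim X-1$, the class $c_1(K_{\cF})$ contains exactly one closed positive current, and $K_{\cF}$ is not numerically equivalent to an effective $\R$-divisor.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda\subset\Gamma$ be as in Proposition \ref{p_lattice}. Set $Z=\Lambda\backslash\cZ$ and $A=\Gamma/\Lambda$. The stabiliser in $A$ of a point of $Z$ is isomorphic to the stabiliser in $\Gamma$ of any of its lifts to $\cZ$. The latter is finite, so it is trivial or generated by a reflection $s_v$ with $b(v,v)>0$. By Lemma \ref{l_reflection}, the action of $A$ on $(Z,\cG)$ is faithful and satisfies the hypotheses of Proposition \ref{p_quotient}, and the locus $B$ has codimension $r+1\geq2$. We obtain morphisms
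\[
Z\xleftarrow{\ \pi\ }\widehat Z\xrightarrow{\ \rho\ }X,
\]
where $X$ is smooth and projective, together with a smooth foliation $\cF$ and a smooth invariant divisor $E$ on $X$, such that
\begin{equation}\label{e_crepant}
\rho^*K_{\cF}\simeq\pi^*K_{\cG}.
\end{equation}
The co-rank of $\cF$ is given by \eqref{e_dim}. The fibres of $p$ are rational homogeneous varieties of positive dimension, so $Z$ is uniruled, and hence so is $X$.

\medskip

We first show that $X$ is simply connected. Let $\mathcal B\subset\cZ$ be the preimage of $B$, and let $\widehat{\cZ}$ be the blow-up of $\cZ$ along $\mathcal B$. Then $X=\Gamma\backslash\widehat{\cZ}$. Blowing up a closed submanifold does not change the fundamental group, so $\widehat{\cZ}$ is simply connected by Lemma \ref{l_geometry}. By Lemma \ref{l_reflection}, each reflection in $\Gamma$ has a fixed point in $\cZ$. It acts by $-1$ on the normal space of $\mathcal B$ at that point, so it fixes every point of $\widehat{\cZ}$ above it. Since $\Gamma$ is generated by reflections, Theorem \ref{t_armstrong} applies.

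\medskip

The map $\cZ\setminus\mathcal B\to X\setminus E$ is a Galois covering with group $\Gamma$, and the submersion $\delta$ is $\Gamma$-equivariant. Composing $\delta$ with local sections of this covering proves (2).

By Lemma \ref{l_geometry}, the leaves of $\cG$ are the images of the orbits of $\mathrm{SU}(P_0,h)$ under the surjection $\Lambda\backslash G^0\to Z$. By Theorem \ref{t_lattices}(2), the leaf through almost every point of $Z$ is dense.

An isometry which acts trivially on $Y$ preserves every isotropic line, and so it is $\pm1$. Since $-1\notin\Gamma$ by Proposition \ref{p_lattice}(1), each non-trivial element of $\Gamma$ fixes only a proper subvariety of $Y$. As $\Gamma$ is countable and $\delta$ is a submersion, for almost every $(L,P)\in\cZ$ the stabiliser of $P$ in $\Gamma$ is trivial. For such $P$, the ball $\delta^{-1}(P)$ is disjoint from $\mathcal B$ and maps isomorphically onto a leaf of $\cF$. If its image in $Z$ is dense, then so is its image in $X$. This proves (1).

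\medskip

If $r\geq2$, then $K_{\cG}$ is ample by Proposition \ref{p_curvature}. Since $\pi$ is birational and $\rho$ is finite and surjective, (3) follows from \eqref{e_crepant}.

Suppose now that $r=1$, and let $d=\dim X$. The form $\theta$ is semi-positive of constant rank $d-1$, so $K_{\cG}$ is nef of numerical dimension $d-1$. By \eqref{e_crepant}, the same holds for $K_{\cF}$. In particular, $c_1(K_{\cF})$ contains a closed positive current. Let $T$ be any such current, and write
\[
\rho^*T=\pi^*\theta+dd^c\psi,
\]
where $\psi$ is $\pi^*\theta$-plurisubharmonic. The restriction of $\psi$ to $\widehat Z\setminus\pi^{-1}(B)\simeq Z\setminus B$ extends to a $\theta$-plurisubharmonic function on $Z$, since $B$ has codimension two. By Proposition \ref{p_rigid}, $\psi$ is constant. Hence
\[
\rho^*T=\pi^*\theta\qquad\text{and}\qquad T=\frac1{\deg\rho}\,\rho_*\pi^*\theta.
\]
This proves uniqueness. If $K_{\cF}$ were numerically equivalent to an effective $\R$-divisor $\Delta$, we could take $T=[\Delta]$. The current of integration along $\rho^*\Delta$ would then equal the non-zero smooth form $\pi^*\theta$, which is impossible. This proves (4).
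\end{proof}

\begin{corollary}\label{c_main}
For every $d\geq 4$ there exist a simply connected smooth projective variety $X$ of dimension $d$ and a smooth rank one foliation $\cF$ on $X$ such that $K_{\cF}$ is nef, but is not numerically equivalent to an effective $\R$-divisor.

If $d$ is even, we may moreover assume that the leaf through almost every point is dense.
\end{corollary}

\begin{proof}
For $r=1$ and $n\geq3$, the variety in Theorem \ref{t_main} has dimension $2n-2$. This settles the case of even $d$.

If $d$ is odd, let $(X',\cF')$ be an example of dimension $d-1$. Foliate $X=X'\times\mathbb P^1$ by the leaves of $\cF'$ in the slices $X'\times\{t\}$. Then $K_{\cF}$ is the pull-back of $K_{\cF'}$, so it is nef. An effective $\R$-divisor numerically equivalent to $K_{\cF}$ would restrict, on a general slice, to an effective $\R$-divisor numerically equivalent to $K_{\cF'}$, which does not exist.
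\end{proof}

\begin{remark}\label{r_touzet}
The proof of Theorem \ref{t_main} applies to any lattice $\Gamma$ with the properties listed in Proposition \ref{p_lattice}. The variety $X$ maps to $\Gamma\backslash D$ with rational homogeneous general fibre. By \cite{GHS03}, it is rationally connected if and only if $\Gamma\backslash D$ is, and in that case it would contradict Touzet's conjecture. We know of no such lattice.

Condition (1) of Proposition \ref{p_lattice} forces the mirrors of the reflections to be disjoint, and our argument needs this. If two mirrors meet at $L\in D$, then the product of the two reflections has an isotropic eigenvector in $L^\perp/L$ with eigenvalue different from one. It then fixes a point of $\cZ$ at which it acts non-trivially on $T_{\widetilde{\cG}}$, and Proposition \ref{p_quotient} no longer applies.
\end{remark}

\end{document}
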